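# Reverse hierarchies of geometric entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grouping the $N$ parties of a pure state into $K$ blocks can only lower its geometric entanglement. We determine, up to a logarithmic factor, how much of it a well chosen grouping retains. Every state has a nested sequence of partitions whose $K$-th level keeps a fraction $1-O(K^{-1}\ln^6K)$ of the global geometric entanglement. The constant is independent of the state, of $N$, and of the local dimensions. The best previous uniform estimate, obtained from random partitions, has an error of order $K^{-1/2}$. We prove that no partition rule that ignores the state can improve on that order, and that $W$ states lose an amount of order $1/K$ under every partition. The optimal exponent is therefore $1$ for partitions adapted to the state and $1/2$ for state-independent ones.

## I. Introduction

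The entanglement of a bipartite pure state is fixed by its Schmidt coefficients. With three or more parties, inequivalent kinds of entanglement coexist [1], and no comparable description is available. A quantifier that applies to any number of parties is the geometric measure [2–4], reviewed in Ref. [5]:

$$E_G^{(N)}=1-\omega,\qquad \omega=\max_{\Phi}|\langle\Phi|\Psi\rangle|^2 . \tag{1}$$

Here $\Phi$ runs over fully product unit vectors.

Blasone, Dell'Anno, De Siena and Illuminati [6] refined Eq. (1) by requiring $\Phi$ to factorize only over the blocks of a partition. They showed that the resulting measures form a hierarchy bounded above by $E_G^{(N)}$, and evaluated them for $W$, $GHZ$, cluster and magnon states. Their ordering is one-sided: it does not say how much entanglement survives at a coarse level.

Inequalities in the reverse direction were given, in the language of tensor unfoldings, by Wang, Dao Duc, Fischer and Song [7]. Their constants grow with the local dimensions. A dimension-free estimate was recently found by Bao, Helsen and Nguyen [8], building on the analysis of the two-copy product test [9–11]. They assign each party to one of $K$ blocks at random, which gives an additive error $O(K^{-1/2})$ uniformly over all states. This is the closest earlier work.

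In this paper we reduce the uniform error to $O(K^{-1}\ln^6K)$ by adapting the partition to the state. We also show that the adaptation is necessary and that the new exponent is optimal. The proof does not use the product test. Instead, it shows that many unfavorable ways of pairing the parties would yield more nearly independent components of $\Psi$ than its norm allows.

Section II states the results, and Section III constructs the hierarchy. Section IV presents the states that limit further improvement, and Section V lists open questions. The detailed estimates are in the appendices.

## II. Geometric entanglement: coarse partitions vs. full separability

Let $\Psi$ be a unit vector in a tensor product of $N$ finite-dimensional complex Hilbert spaces. For a partition $Q=Q_1|\dots|Q_K$ of the parties, the relative geometric measure of Ref. [6] is

$$E_G(Q)=1-\Lambda^2(Q),\qquad \Lambda^2(Q)=\max|\langle a_1\otimes\dots\otimes a_K|\Psi\rangle|^2 ,$$

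where $a_s$ is a unit vector on the block $Q_s$. Refining $Q$ cannot increase $\Lambda^2(Q)$. Hence $E_G(Q)\le E_G^{(N)}$.

The absolute measure of Ref. [6] is the minimum of $E_G(Q)$ over partitions with $K$ blocks. It admits no reverse bound, since it vanishes at every level $K<N$ for a Bell pair accompanied by unentangled parties. The meaningful question concerns the most entangled partition at each level.

For a uniformly random assignment to $K$ blocks, the argument of Ref. [8] bounds the increase of $\Lambda^4$ by three times the increase in the acceptance probability of the product test. The latter is at most $1/K$ on average, so that

$$E_G^{(N)}-\mathbb E\,E_G(Q)\le\min\left\{\sqrt{\frac3K},\ \frac{3}{2K\omega}\right\}. \tag{2}$$

The second expression deteriorates for strongly entangled states, where $\omega$ is small. Our main result gives the rate $1/K$, up to logarithms, without any dependence on $\omega$.

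**Theorem 1.** There is an absolute constant $C$ with the following property. Every $\Psi$ has partitions $Q^{(N)},\dots,Q^{(2)}$, where $Q^{(K)}$ has $K$ blocks and $Q^{(K-1)}$ arises from it by merging two blocks, such that for all $K$

$$\left(1-C\,\frac{\ln^6K}{K}\right)E_G^{(N)}\le E_G(Q^{(K)})\le E_G^{(N)} . \tag{3}$$

**Theorem 2.**

(a) For each $K\ge2$ and all sufficiently large $N$, the $N$-qubit $W$ state satisfies $E_G^{(N)}-E_G(Q)\ge1/(9K)$ for every partition with at most $K$ blocks.

(b) There is an absolute constant $c>0$ with the following property. Let $K\ge4$ and $N\ge2K$, and let the local dimensions be at least $\sqrt K+3$. For every probability distribution on partitions with at most $K$ blocks, some state satisfies $E_G^{(N)}-\mathbb E\,E_G(Q)\ge c/\sqrt K$.

Theorem 1 also applies to the mixed-state product fidelity $\max_\Phi\langle\Phi|\rho|\Phi\rangle$ considered in Ref. [8]. Apply it to a purification of $\rho$, and then split the purifying party off its block, which cannot increase $\Lambda^2$. This gives a partition of the original parties into at most $K$ blocks that raises the product fidelity by at most $CK^{-1}\ln^6K$.

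## III. Construction of the hierarchy

### A. Pairing of parties

A matching $M$ is a set of disjoint pairs of parties. We identify it with the partition into these pairs and the remaining single parties. The basic step is to merge a fixed fraction of the parties at small cost.

**Pairing lemma.** Let $L\ge5$, and put

$$m=\lfloor L/5\rfloor,\qquad r^2=4+24\ln L,\qquad R=4r^2(\log_2L)^2 .$$

Every $L$-party unit vector has a matching $M$ with $m$ pairs such that

$$\Lambda^2(M)-\omega\le 17000\,\frac{R^2}{L}=O\!\left(\frac{\ln^6L}{L}\right). \tag{4}$$

Subsections B to D prove the lemma. We may assume that $\Lambda^2(M)>\omega$ for every matching with $m$ pairs, since otherwise there is nothing to show. Let $\gamma>0$ be the smallest of these differences.

### B. Optimal states of a matching

Fix $M$, write $x=\Lambda^2(M)$, and let $a=\bigotimes_Ba_B$ be an optimal vector with $\langle a|\Psi\rangle=\sqrt x$. Contract $\Psi$ with all factors of $a$ except $a_B$. The resulting vector has norm at most $\sqrt x$, and its inner product with $a_B$ is $\sqrt x$. It therefore equals $\sqrt x\,a_B$. Consequently,

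$$\langle a|O|\Psi\rangle=\sqrt x\,\langle a|O|a\rangle \tag{5}$$

whenever $O$ is a sum of operators that each act on one block.

For a pair $e\in M$, let $1-\varepsilon_e$ be the largest squared Schmidt coefficient of $a_e$, and put $\varepsilon=\sum_e\varepsilon_e$. The gain from merging is controlled by this internal entanglement (Appendix A):

$$\gamma\le x-\omega\le10\,x\,\varepsilon . \tag{6}$$

In particular $\varepsilon>0$, and the numbers $p_e=\varepsilon_e/\varepsilon$ form a probability distribution on $M$.

We next express $\varepsilon$ through excitations. Choose any unit vector $\phi_i$ for each party, and define

$$n_i=1-|\phi_i\rangle\langle\phi_i|,\qquad \mathcal N=\sum_in_i,$$

$$O=\sum_{e=\{i,j\}\in M}O_e,\qquad O_e=n_in_j+R\,p_e\,(n_i+n_j). \tag{7}$$

Appendix A shows that

$$\langle a|\mathcal N|a\rangle\le R\quad\Longrightarrow\quad\langle a|O|a\rangle\ge\varepsilon/5 . \tag{8}$$

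Finally, we compare vectors belonging to different matchings. For a unit vector $a$ with one-party marginals $\rho_i^a$, and similarly for $b$, define

$$d(a,b)=\sum_i\left(1-\operatorname{tr}\rho_i^a\rho_i^b\right).$$

If $a$ and $b$ factorize over two matchings with no pair in common, then (Appendix B)

$$|\langle a|b\rangle|\le e^{-d(a,b)/12}. \tag{9}$$

### C. Choice of the matchings

We choose matchings $M_1,\dots,M_m$ successively, each with $m$ pairs. For each $M_k$ we fix an optimal vector $a^k$, with associated quantities $x_k$, $\varepsilon^k$ and $p_e^k$. The *load* of a party is the sum of $p_e^k$ over all pairs $e$ chosen so far that contain it.

At each step we use only parties with load at most $1$, and only pairs that have not been used before. This is always possible. The total load is less than $2m$, so more than $L-2m\ge3m$ parties are available. While fewer than $m$ pairs have been selected in the current step, more than $m+2$ available parties remain unmatched. Each of them has had at most $m-1$ earlier partners, so an unused pair exists.

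The matchings obtained have no pair in common, and every final load is at most $2$. Hence, if $O^k$ denotes the operator (7) for $M_k$ built from one common choice of the $\phi_i$, then

$$\sum_kO^k\le\tfrac12\mathcal N^2+2R\,\mathcal N . \tag{10}$$

The same bound holds for every partial sum.

### D. Clusters and test vectors

Equation (10) requires common reference vectors, but the $a^k$ need not be close to one another. We therefore group them into clusters. Put $s_k=\frac12\sum_i[1-\operatorname{tr}(\rho_i^k)^2]$, where $\rho_i^k$ are the marginals of $a^k$. Then

$$d(a^k,a^l)=s_k+s_l+\tfrac12\sum_i\|\rho_i^k-\rho_i^l\|_2^2 . \tag{11}$$

For $k\ne l$, this is the squared Euclidean distance between the points $\big((\rho_i^k/\sqrt2)_i,\ \sqrt{s_k}\,\mathbf e_k\big)$, where the $\mathbf e_k$ are orthonormal.

We apply the classical ball-growing procedure [12] to these $m$ points. Choose a remaining point $l$. Take the least integer $j\ge0$ for which the closed ball of radius $(j+1)r$ around $l$ contains at most twice as many remaining points as the ball of radius $jr$. Necessarily $j\le\log_2m$. Declare the remaining points in the smaller ball a cluster with center $l$, delete the larger ball, and repeat.

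The clusters together contain at least $m/2$ points. Each has radius at most $r\log_2L$, and points in different clusters are more than $r$ apart.

We associate a test vector $v_k$ with each clustered point. If $k$ is alone in its cluster, we set $v_k=a^k$. Then $|\langle v_k|\Psi\rangle|^2=x_k\ge\gamma$.

In a larger cluster with center $l$, let $\phi_i$ be a leading eigenvector of $\rho_i^l$. All other eigenvalues are at most $1/2$, so $\rho_i^l\le1-n_i/2$. For every member $k$ it follows that

$$\langle a^k|\mathcal N|a^k\rangle\le2\,d(a^k,a^l)\le4r^2(\log_2L)^2=R . \tag{12}$$

For $k=l$ we have used $d(a^l,a^l)=2s_l\le2d(a^{k'},a^l)$, where $k'$ is any other member. We set

$$v_k=\frac{O^ka^k}{\sqrt{\langle a^k|O^k|a^k\rangle}} .$$

Equations (5), (8) and (6) give

$$|\langle v_k|\Psi\rangle|^2=x_k\langle a^k|O^k|a^k\rangle\ge\frac{x_k\varepsilon^k}{5}\ge\frac{\gamma}{50}. \tag{13}$$

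Let $G$ be the Gram matrix of all the test vectors. Appendix C uses Eq. (10) within clusters and Eq. (9) between clusters to prove

$$\|G\|\le17R^2 . \tag{14}$$

Since $\Psi$ is normalized,

$$\frac m2\cdot\frac{\gamma}{50}\le\sum_k|\langle v_k|\Psi\rangle|^2\le\|G\|\le17R^2 .$$

Together with $m\ge L/10$, this proves Eq. (4). ∎

### E. From pairings to the full hierarchy

Apply the pairing lemma, regard the resulting blocks as new parties, and repeat. The numbers of blocks satisfy $L_0=N$ and $L_{j+1}\le0.9L_j$, until at most four remain. Fill in the intermediate levels by merging the selected pairs one at a time, and complete the last levels arbitrarily.

For $K\ge4$, the partition $Q^{(K)}$ refines the first of these stages that has at most $K$ blocks. Therefore

$$E_G^{(N)}-E_G(Q^{(K)})\le C_1\sum_{j:\,L_j>K}\frac{\ln^6L_j}{L_j}\le C_2\frac{\ln^6K}{K}, \tag{15}$$

with absolute constants $C_1$ and $C_2$. In the last step we used $L^{-1}\ln^6L=O\big((K/L)^{1/2}K^{-1}\ln^6K\big)$ for $L\ge K$, and summed a geometric series. The cases $K=2,3$ follow by enlarging $C_2$. This proves Eq. (3) whenever $E_G^{(N)}>1/20$.

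### F. Weakly entangled states

Suppose now that $E=E_G^{(N)}\le1/20$, and let $\Phi=\bigotimes_i\phi_i$ be a closest product state. Expand

$$\Psi=\sqrt\omega\,\Phi+\sum_{S\neq\emptyset}\chi_S ,$$

where $\chi_S$ has exactly the parties in $S$ excited. Optimality of $\Phi$ gives $\chi_S=0$ for $|S|=1$, as in Eq. (5).

Let $\mu(Q)$ be the sum of $\|\chi_S\|^2$ over the sets $S$ contained in a single block of $Q$. Merging two blocks adds the sets that meet exactly those two blocks. At a level with $L$ blocks, some merger therefore increases $\mu$ by at most $E/\binom L2$. Choosing such a merger at every level gives $\mu(Q^{(K)})\le2E/K$.

Let $a$ be a unit vector factorizing over $Q$, and put $y=1-|\langle\Phi|a\rangle|^2$. Its blocks are excited independently, and $y$ is the probability that at least one is excited. Conditioning on the first excited block shows that at least two are excited with probability at most $y^2$. Separating the components with zero, one, and at least two excited blocks, we obtain

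$$|\langle a|\Psi\rangle|\le\sqrt{\omega(1-y)}+\sqrt{\mu y}+\sqrt E\,y\le\sqrt\omega-\frac y4+\sqrt{\mu y}\le\sqrt\omega+\mu .$$

Here we used $\sqrt\omega/2-\sqrt E\ge1/4$. Thus $\Lambda^2(Q^{(K)})\le\omega+3\mu\le\omega+6E/K$, which completes the proof of Theorem 1. ∎

## IV. States limiting the hierarchy

### A. Symmetric states: $W^{(N)}$ states

Let $\beta_s=|Q_s|/N$. On block $s$, take the vector $(|0\dots0\rangle+\sqrt{\beta_s}\,|W\rangle)/\sqrt{1+\beta_s}$. The product of these vectors has overlap $\prod_s(1+\beta_s)^{-1/2}$ with $W^{(N)}$. By the inequality of arithmetic and geometric means, every partition with at most $K$ blocks satisfies

$$\Lambda^2(Q)\ge\left(1+\frac1K\right)^{-K}\ge\frac1e\left(1+\frac1{3K}\right),\qquad K\ge2 .$$

On the other hand, $\omega=(1-1/N)^{N-1}$ [4], which tends to $1/e$. Since $3e<9$, Theorem 2(a) follows. ∎

### B. Asymmetric states and state-independent partitions

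We construct a state for which merging any one of many pairs produces a substantial gain. It has four parties of dimension $t+1$, called selectors, and $t\ge2$ qubits, called markers. For $z=(z_0,\dots,z_t)$, define

$$P_0(z)=z_0^4+3z_0^2\sum_{i=1}^tz_i^2,\qquad P_1(z)=\sum_{i=1}^t\left(\sqrt2\,z_0z_i^3-\sqrt3\,z_i^4\right).$$

For $0<\delta<1$, put $P=P_0+\delta P_1$. Let $S$ and $S_i$ be the symmetric selector vectors determined by $\langle S|z^{\otimes4}\rangle=P(z)$ and $\langle S_i|z^{\otimes4}\rangle=z_0^2z_i^2$. Let $\Psi_t$ be the normalization of

$$\Xi=S\otimes|0\dots0\rangle+\delta^2\sum_{i=1}^tS_i\otimes|0\dots1_i\dots0\rangle . \tag{16}$$

Appendix D shows that, for a sufficiently small absolute $\delta$, there is a constant $c_0>0$ independent of $t$ such that

$$\Lambda^2(Q)-\omega\ge\frac{c_0}{7t}\quad\text{whenever two markers share a block of }Q. \tag{17}$$

Take $t=\lceil\sqrt K\rceil+1$. Place the markers on a uniformly random set of $t$ parties and the selectors on four others. Put the remaining parties in a product state, which does not affect Eq. (17).

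For a fixed partition with at most $K$ blocks, Maclaurin's inequality shows that the probability of all markers lying in different blocks is largest for equal block sizes $N/K$. Using $N\ge2K$, this probability is at most

$$\prod_{j=0}^{t-1}\frac{1-j/K}{1-j/N}\le\prod_{j=0}^{t-1}\left(1-\frac j{2K}\right)\le e^{-t(t-1)/4K}\le e^{-1/4}.$$

Now average over the given distribution of partitions. Some fixed placement has an expected loss of at least $(1-e^{-1/4})c_0/(7t)$. Since $t\le2\sqrt K$, this proves Theorem 2(b). ∎

## V. Conclusions and Outlook

The ordering of geometric measures introduced in Ref. [6] has a converse that is uniform in the size of the system. A single nested sequence of partitions approaches the global geometric entanglement at rate $K^{-1}$, up to logarithms, and no faster rate holds for all states. Random partitions attain the rate $K^{-1/2}$ of Ref. [8], which is optimal among state-independent rules.

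We have not closed the gap of a factor $\ln^6K$ between Theorem 1 and Theorem 2(a). It comes from the radius of the clusters in Section III D, and we do not know whether any logarithm is necessary. The constants are large, so Eq. (2) remains numerically better for moderate $K$, and it is also better at fixed $\omega$. Finally, our construction uses optimal block-product vectors. It would be useful to find comparable partitions from a small number of copies of the state.

## Appendix A: Derivation of Eqs. (6) and (8)

For Eq. (6), the case $\varepsilon\ge1/10$ is immediate, so assume $\varepsilon<1/10$. A closest product unit vector to $a_e$ can be written as $\sqrt{1-\varepsilon_e}\,(a_e+c_e)$, with $c_e\perp a_e$ and $\|c_e\|^2=\varepsilon_e/(1-\varepsilon_e)$. Thus

$$\tau=\sum_e\|c_e\|^2\le\frac{10\varepsilon}9\le\frac19 .$$

If $\tau=0$, then $a$ is fully product and $x=\omega$. Otherwise, let $a(\zeta)$ be obtained from $a$ by replacing every $a_e$ with $a_e+\zeta c_e$. Consider the polynomial $g(\zeta)=\langle\Psi|a(\zeta)\rangle/\sqrt x$.

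We have $g(0)=1$, and Eq. (5) gives $g'(0)=0$. Optimality of $a$ gives $|g(\zeta)|\le e^{\tau|\zeta|^2/2}$. By Cauchy's estimate on the circle $|\zeta|=\tau^{-1/2}$, the coefficient of $\zeta^j$ has modulus at most $\sqrt e\,\tau^{j/2}$. Hence

$$|g(1)-1|\le\frac{\sqrt e\,\tau}{1-\sqrt\tau}\le3\varepsilon .$$

Since $a(1)$ is fully product,

$$\omega\ge x\,|g(1)|^2\prod_e(1-\varepsilon_e)\ge x(1-3\varepsilon)^2(1-\varepsilon)\ge x(1-7\varepsilon).$$

This proves Eq. (6).

For Eq. (8), fix $e=\{i,j\}$ and put $\pi_e=\langle n_in_j\rangle$ and $U_e=\langle n_i+n_j\rangle$, with expectations taken in $a_e$. We claim that

$$\sqrt{\varepsilon_e}\le\sqrt{\pi_e}+2U_e . \tag{A1}$$

This is trivial if $U_e>1/2$. Otherwise, write

$$a_e=\alpha\,\phi_i\otimes\phi_j+u\otimes\phi_j+\phi_i\otimes u'+n_in_ja_e,\qquad u\perp\phi_i,\quad u'\perp\phi_j .$$

Then $|\alpha|^2\ge1/2$ and $\|u\|\,\|u'\|\le U_e/2$. The product vector $\alpha(\phi_i+u/\alpha)\otimes(\phi_j+u'/\alpha)$ is therefore within distance $\sqrt{\pi_e}+U_e$ of $a_e$. The distance from $a_e$ to the set of all product vectors is $\sqrt{\varepsilon_e}$, so Eq. (A1) follows.

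Multiply Eq. (A1) by $\sqrt{\varepsilon_e}$ and sum over $e$. The Cauchy–Schwarz inequality and $\sum_eU_e\le R$ give

$$\sqrt\varepsilon\le\Big(\sum_e\pi_e\Big)^{1/2}+2\Big(R\sum_ep_eU_e\Big)^{1/2}\le\sqrt{5\langle a|O|a\rangle}.$$

## Appendix B: Derivation of Eq. (9)

Let $a$ factorize over $M$ and $b$ over $M'$, where $M\cap M'=\emptyset$. Join two blocks of $M$, including single parties, when a pair of $M'$ connects them. This graph has no loops and has maximum degree at most two. Its vertices can thus be divided into three independent classes.

Let $I$ be the union of the blocks in one class. It contains no pair of $M'$, so the marginal of $b$ on $I$ is $\bigotimes_{i\in I}\rho_i^b$. Since $a$ is pure on each of its blocks,

$$|\langle a|b\rangle|^2\le\prod_{B\subset I}\Big\langle a_B\Big|\bigotimes_{i\in B}\rho_i^b\Big|a_B\Big\rangle .$$

The factor for $B$ is at most $\operatorname{tr}\rho_i^a\rho_i^b$ for each $i\in B$. As $|B|\le2$, it is at most

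$$\exp\Big[-\tfrac12\sum_{i\in B}\big(1-\operatorname{tr}\rho_i^a\rho_i^b\big)\Big].$$

Multiplying the inequalities for the three classes gives $|\langle a|b\rangle|^6\le e^{-d(a,b)/2}$.

## Appendix C: Derivation of Eq. (14)

We first bound the diagonal block of $G$ belonging to one cluster. For a cluster with one point, this block equals $1$.

For a larger cluster, put $\kappa=(1+1/R)^{1/2}$, and note that $R\ge5$. Convexity gives $\kappa^y\le1+y/(2R)$ for $0\le y\le2$. We apply this to the number of excitations in every block other than $e$. Since $a^k$ factorizes, Eq. (12) yields

$$\langle a^k|O^k_e\kappa^{\mathcal N}|a^k\rangle\le\kappa^2e^{1/2}\langle a^k|O^k_e|a^k\rangle\le2\langle a^k|O^k_e|a^k\rangle .$$

The positive operators $O^k$ and $\mathcal N$ commute. For every unit vector $\xi$, the Cauchy–Schwarz inequality therefore gives

$$|\langle v_k|\xi\rangle|^2\le\frac{\langle a^k|O^k\kappa^{\mathcal N}|a^k\rangle}{\langle a^k|O^k|a^k\rangle}\,\langle\xi|O^k\kappa^{-\mathcal N}|\xi\rangle\le2\langle\xi|O^k\kappa^{-\mathcal N}|\xi\rangle .$$

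Sum over the cluster, using Eq. (10) and $\kappa^{-y}\le e^{-y/(4R)}$:

$$\sum_k|\langle v_k|\xi\rangle|^2\le2\sup_{y\ge0}\left(\frac{y^2}2+2Ry\right)e^{-y/(4R)}\le2\left(\frac{32}{e^2}+\frac8e\right)R^2\le16R^2 .$$

The supremum of the left side over $\xi$ is the norm of the Gram block. The block-diagonal part of $G$ thus has norm at most $16R^2$.

We now turn to entries between different clusters. Each $v_k$ is a linear combination of unit vectors that factorize over $M_k$ and differ from $a^k$ on at most one pair. In a cluster with more than one point, the moduli of the coefficients sum to

$$\sum_e\frac{\|O_e^ka^k\|}{\sqrt{\langle O^k\rangle}}\le\sum_e\sqrt{\frac{\|O_e^k\|\langle O_e^k\rangle}{\langle O^k\rangle}}\le\Big(\sum_e\|O_e^k\|\Big)^{1/2}\le\sqrt{m+2R},$$

with expectations in $a^k$. The same bound is trivial when $v_k=a^k$.

Changing one pair in each of two vectors changes $d$ by at most $4$. If $k$ and $l$ lie in different clusters, Eq. (9) consequently gives

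$$|\langle v_k|v_l\rangle|\le(m+2R)\,e^{-(r^2-4)/12}=\frac{m+2R}{L^2}.$$

The remaining Hermitian part of $G$ has absolute row sums at most $m(m+2R)/L^2\le R^2$, which bounds its norm. Adding the two estimates proves Eq. (14).

## Appendix D: Derivation of Eq. (17)

The symmetric tensors of the monomials $z_0^2z_i^2$, $z_0z_i^3$ and $z_i^4$ have squared norms $1/6$, $1/4$ and $1$. Hence

$$\|\Xi\|^2=1+t\left(\tfrac32+\tfrac72\delta^2+\tfrac16\delta^4\right)\le7t .$$

Let $\nu$ be the largest modulus of the overlap of $\Xi$ with a fully product unit vector. We use Banach's theorem: a symmetric complex tensor attains its maximal product overlap at a symmetric product vector [13, 14]. It applies to the selectors once the marker vectors $\alpha_k|0\rangle+\beta_k|1\rangle$ are fixed. Thus, for some unit vector $z$ with $z_0\ge0$,

$$\nu=\Big|P(z)\prod_k\alpha_k+\delta^2z_0^2\sum_iz_i^2\beta_i\prod_{k\ne i}\alpha_k\Big| . \tag{D1}$$

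The second term has modulus at most $\delta^2$, and $\nu\ge\max|P|$ over the unit sphere. Therefore $|P(z)|\ge\max|P|-\delta^2$.

We first locate $z$. All $o(1)$ terms below refer to $\delta\to0$ and are uniform in $t$. On the unit ball, $|P_1|\le4$, and $P_1$ is Lipschitz with a constant independent of $t$. With $u=z_0^2$ and $\sigma=\sum_{i\ge1}z_i^2$, we have

$$|P_0(z)|=u\,|u+3\sigma|\le u(3-2u)=\tfrac98-2\left(u-\tfrac34\right)^2 .$$

Equality with $9/8$ holds at the points $z^w=(\sqrt3/2,\,w/2)$, where $w$ is any real unit vector. At these points

$$P_1(z^w)=\frac{\sqrt3}{16}\left[\frac12-D(w)\right],\qquad D(w)=\sum_iw_i^2\left(w_i-\frac1{\sqrt2}\right)^2 .$$

Taking two entries of $w$ equal to $1/\sqrt2$ gives $\max|P|\ge9/8+\sqrt3\,\delta/32$.

It follows that $|P_0(z)|=9/8-o(1)$, and hence $u=3/4+o(1)$. Moreover,

$$(3-2u)^2-|u+3\sigma|^2\ge6u(1-u-\operatorname{Re}\sigma)=12u\sum_i(\operatorname{Im}z_i)^2 ,$$

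and the left side is $o(1)$. Thus $\|z-z^w\|=o(1)$ for some real unit vector $w$. Expanding the modulus to first order in $\delta$ gives

$$|P(z)|\le\tfrac98+\delta\left[P_1(z^w)+o(1)\right].$$

Comparison with the lower bound on $|P(z)|$ yields $D(w)=o(1)$.

The indices with $|w_i-1/\sqrt2|>1/10$ therefore carry a total weight $\sum w_i^2=o(1)$. Every other index carries weight less than $2/3$, so there are at least two such other indices, say $i$ and $j$. We now fix $\delta$ small enough that

$$z_0\ge\tfrac34,\qquad |z_i|,|z_j|\ge\tfrac14,\qquad \prod_k|\alpha_k|\ge\tfrac12,\qquad \nu\le2 .$$

The last two conditions follow from Eq. (D1) and $9/8\le\max|P|\le9/8+4\delta$.

Contract $\Xi$ with all the optimal local vectors except those of markers $i$ and $j$. The resulting coefficient matrix has the form

$$\begin{pmatrix}A&B_j\\B_i&0\end{pmatrix},\qquad |B_i|,|B_j|\ge\frac{\delta^2}{60}.$$

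Its largest singular value is $\nu$. The other one is $|B_iB_j|/\nu\ge\delta^4/7200$. When the two markers are merged, the Frobenius norm of this matrix becomes an attainable overlap. The maximal squared overlap with $\Xi$ thus rises by at least $c_0=(\delta^4/7200)^2$.

The vector $\Xi$ is invariant under simultaneous permutations of the markers and of the selector labels $1,\dots,t$. The same gain therefore holds for every pair of markers. Further merging cannot reduce it, and division by $\|\Xi\|^2\le7t$ proves Eq. (17).
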